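\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}

\title[Completed homology in high degrees]{Completed homology of $\SL_n(\Z)$ in high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the completed homology of a finite index subgroup of $\SL_n(\Z)$ vanishes, after inverting $p$, in degrees $\geq\binom n2-n+3$. This holds for every prime $p$ and every level. For $\SL_4$ it proves the vanishing conjecture of Calegari and Emerton with $\Q_p$-coefficients. We also bound the codimension of completed Borel-Moore homology in degrees up to $2n-4$, quadratically when $p>n$. The proof uses common stabilizers of vectors and covectors to produce many equations for a characteristic variety.
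\end{abstract}
\maketitle

\section*{Introduction}
Let $\Gamma<\SL_n(\Z)$ be a finite index subgroup and $p$ a prime. Denote by $\Gamma(p^k)$ the group of matrices in $\Gamma$ that are congruent to the identity modulo $p^k$. The {\it completed homology} of $\Gamma$ is
$$
\tH_j:=\varprojlim_k H_j(\Gamma(p^k);\Z_p).
$$
It is zero above the virtual cohomological dimension $d=\binom n2$. For $n=2$ it is nonzero in degree $d$. But such a limit can be much smaller than its terms. For instance, in the tower of groups $p^k\Z^d$ no homology of positive degree survives.
\begin{question}
In which degrees does $\tH_j$ vanish?
\end{question}
Calegari and Emerton \cite{survey} conjecture that it vanishes for all $j>q_0:=\lfloor n^2/4\rfloor$. We prove this, up to torsion, in the top $n-2$ degrees.

\begin{theorem}
\label{vanishing}
Let $n\geq3$. For every finite index subgroup $\Gamma<\SL_n(\Z)$ and every prime $p$,
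$$
\tH_j[1/p]=0\quad\mbox{ for }\quad j\geq\binom n2-n+3.
$$
\end{theorem}

The group $\tH_j$ is a finitely generated module over the Iwasawa algebra $\Z_p[[K]]$, where $K$ is any sufficiently small open subgroup of $\SL_n(\Z_p)$. So in this range it is killed by a single power $p^e$. Dually, for every $k$ and every class $\alpha\in H^j(\Gamma(p^k);\Q_p/\Z_p)$, the class $p^e\alpha$ dies further up the tower.

\subsection*{Codimension}
The {\it codimension} of a finitely generated module $M$ over a Noetherian ring $R$ is the least $e$ with $\Ext^e_R(M,R)\neq0$. (It is $\infty$ for $M=0$.) Let $\tH^{BM}_j$ be the inverse limit of the Borel-Moore homology groups of the manifolds $\Gamma(p^k)\backslash\SL_n(\mathbb R)/\mathrm{SO}(n)$. It is zero for $j<n-1$. Put $l_0:=\lfloor(n-1)/2\rfloor$. The conjecture \cite[Conjecture 1.5]{survey} predicts\footnote{It has further clauses, which we do not address: the inequality should be strict for $j<q_0$ and an equality for $j=q_0$, and the groups in degree $q_0$ should have no $p$-torsion.} that both $\tH_j$ and $\tH_j^{BM}$
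\begin{equation}
\label{conj}
\mbox{vanish for }j>q_0\mbox{ and have codimension}\geq q_0+l_0-j\mbox{ for }j\leq q_0.
\end{equation}
Theorem \ref{vanishing} follows by duality from the first bound below.

\begin{theorem}
\label{codimension}
For $0\leq i\leq n-3$, the module $\tH^{BM}_{n-1+i}[1/p]$ has codimension at least $n-2-i$. If $p>n$, it has codimension at least $\binom{n-1-i}2$.
\end{theorem}

\begin{remark}
For $j=n-1+i$ we have $q_0+l_0-j=\lfloor(n-1)^2/4\rfloor-i$. So when $p>n$, the second bound gives the conjectured inequality for $\tH^{BM}_j[1/p]$ in all degrees $j\leq(5n-9)/4$.
\end{remark}

\subsection*{The group $\SL_4$}
Here $q_0=4$ and $l_0=1$, and the range in Theorem \ref{vanishing} is the whole conjectured range.
\begin{corollary}
\label{four}
Statement (\ref{conj}) holds after inverting $p$ for every finite index subgroup of $\SL_4(\Z)$ and every prime $p$. That is, $\tH_j[1/p]$ and $\tH^{BM}_j[1/p]$ vanish for $j>4$ and have codimension $\geq5-j$ for $j\leq4$.
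\end{corollary}
We do not prove the whole conjecture. For $n\geq5$ our range is smaller than the conjectured one, and for all $n$ the $p$-torsion remains undecided (see section \ref{remaining}).

\subsection*{Torsion along a subgroup}
For a compact $p$-adic analytic group $G$, write $\Lambda_G:=\Z_p[[G]][1/p]$. Let $K$ be a torsion free analytic pro-$p$ group and $H<K$ a closed subgroup. We say that a finitely generated right $\Lambda_K$-module is {\it torsion along $H$} if it has a finite filtration in which each successive quotient is a subquotient of a module
$$
\Lambda_K/f\Lambda_K,\qquad 0\neq f\in\Lambda_H.
$$
For $H=K$ this just means that the module is torsion. The condition gets stronger as $H$ gets smaller.

Now let $V$ be an $n$-dimensional $\Q$-vector space and $\St(V)$ its Steinberg module, the reduced homology in degree $n-2$ of the Tits building of $V$. Let $K<\SL(V\otimes\Q_p)$ be a torsion free open pro-$p$ subgroup, and let $\Gamma<\SL(V)$ be an arithmetic group contained in $K$. Set
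$$
M_i(\Gamma,K):=H_i(\Gamma;\St(V)\otimes\Lambda_K).
$$
When $\Gamma$ is dense in $K$, this is $\tH^{BM}_{n-1+i}[1/p]$. Theorem \ref{codimension} is a combination of the next two propositions. The first one is topological and the second is algebraic.

\begin{proposition}
\label{along}
Let $H<K$ be the common stabilizer of $r$ elements, each of them a vector in $V$ or a covector in $V^*$. If $i+r\leq n-3$, then $M_i(\Gamma,K)$ is torsion along $H$.
\end{proposition}

\begin{proposition}
\label{algebra}
Let $K<\SL_n(\Z_p)$ be the principal congruence subgroup of level $p^k$, $k\geq2$. Suppose a finitely generated $\Lambda_K$-module $M$ is torsion along the common stabilizer of every collection of at most $r$ rational vectors and covectors. Then $\codim M\geq r+1$. If $p>n$, then $\codim M\geq\binom{r+2}2$.
\end{proposition}

\begin{remark}
For Shimura varieties the vanishing conjecture is accessible through $p$-adic geometry, by work of Scholze \cite{scholze}, Hansen and Johansson \cite{hj} and, with $\Q_p$-coefficients, Rodr\'iguez Camargo \cite{camargo}. The manifolds in this paper are not Shimura varieties. For tori the conjecture is a form of Leopoldt's conjecture \cite{hill}.

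For $\SL_n$ with $n\geq3$, Calegari and Emerton showed that completed homology is a torsion module \cite{bounds,survey}. This gives vanishing in the single degree $j=d$, and we are not aware of an earlier vanishing theorem in any degree $q_0<j<d$. Much more is known in degrees $\leq n-2$: see \cite{stability} for stability and \cite{abfg} for bounds on homology growth. Theorem \ref{codimension} begins in degree $n-1$. Our range is close to the one in the Church-Farb-Putman conjecture for $H^*(\SL_n(\Z);\Q)$ (see \cite{cfp,deng}). However, Theorem \ref{vanishing} is invisible at finite level, since deep congruence subgroups have nonzero rational homology in degree $d$ \cite{leeszczarba}.

The spectral sequence in section \ref{tuples} is modeled on the one that Ash, Putman and Sam \cite{aps} used, together with Reeder's decomposition \cite{reeder}, to prove vanishing of Steinberg homology over fields. We run it on a single $\Gamma$-orbit of vectors, and compare what different orbits say about the same Iwasawa module.
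\end{remark}

\subsection*{Number fields}
Let $F$ be a number field with ring of integers $\mathcal O$. Put $m_F=3$ if $F$ is totally real, and $m_F=2$ otherwise.
\begin{theorem}
\label{fields}
Let $n\geq m_F$ and let $\Gamma<\SL_n(\mathcal O)$ be a finite index subgroup, of virtual cohomological dimension $d$. Then $\tH_j[1/p]=0$ for $j\geq d-n+m_F$.
\end{theorem}

\section*{Notation and standard facts}
The group $\Gamma$ acts on $\Lambda_K$ by left multiplication, so its homology and cohomology groups are right $\Lambda_K$-modules. When needed, we switch sides using $g\mapsto g^{-1}$. We use the following facts about Iwasawa algebras (see \cite{ardakovbrown,venjakob}).
\begin{itemize}
\item
The ring $\Lambda_G$ is Noetherian. It is a domain if $G$ is a torsion free pro-$p$ group.
\item
If $H<G$ is a closed subgroup, then $\Lambda_G$ is flat over $\Lambda_H$.
\item
Codimension is unchanged by restriction to an open subgroup. In a short exact sequence, the codimension of the middle term is the minimum of the other two.
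\end{itemize}
By Borel and Serre \cite{borelserre}, a torsion free arithmetic subgroup $\Gamma<\SL(V)$ has a finite classifying space and is a duality group of dimension $d=\binom n2$ with dualizing module $\St(V)$. So
\begin{equation}
\label{duality}
M_i(\Gamma,K)\cong H^{d-i}(\Gamma;\Lambda_K),
\end{equation}
and this module is finitely generated.

If $V=W\oplus V'$, we regard $\SL(V')$ as the subgroup of $\SL(V)$ that preserves $V'$ and fixes $W$ pointwise. We then write
$$
\Gamma':=\Gamma\cap\SL(V'),\qquad K':=K\cap\SL(V'\otimes\Q_p).
$$
The triple $(V',\Gamma',K')$ satisfies the same assumptions as $(V,\Gamma,K)$.

\section{Stabilizers of tuples of vectors (Proof of Proposition \ref{along})}
\label{tuples}
\subsection*{Proof outline}
We induct on $r$, treating all $V,\Gamma,K$ and $i$ at once.
\begin{itemize}
\item
If $n\geq3$, then every $M_i(\Gamma,K)$ is torsion. This is the case $r=0$.
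\item
Let $v\in V$ be any nonzero vector and $i\leq n-4$. Then $M_i(\Gamma,K)$ has a finite filtration in which each successive quotient is a subquotient of a module
\begin{equation}
\label{piece}
M_j(\Gamma',K')\otimes_{\Lambda_{K'}}\Lambda_K,
\end{equation}
for some $j$ and some splitting $V=W\oplus V'$ with
\begin{equation}
\label{count}
v\in W\quad\mbox{ and }\quad j+\dim W\leq i+1.
\end{equation}
\item
If $v$ is one of the $r$ given elements, then the inductive hypothesis shows that the modules (\ref{piece}) are torsion along $H$.
\end{itemize}

\subsection*{Proof of first bullet}
This is due to Calegari and Emerton, and we recall a proof. Pick an open normal uniform subgroup $K_0<K$ and let $K_k:=K_0^{p^k}$. By a theorem of Harris (see \cite{blls}), the rank of a finitely generated $\Lambda_K$-module $N$ is the limit of $\dim_{\Q_p}(N_{K_k})/[K:K_k]$. The right side of (\ref{duality}) is the cohomology of a finite complex of finitely generated free modules. Applying Harris' theorem to the cokernels of its differentials gives
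$$
\operatorname{rank}M_i(\Gamma,K)=\lim_{k\to\infty}\frac{b_{d-i}(\Gamma\cap K_k;\Q)}{[\Gamma:\Gamma\cap K_k]}.
$$
By L\"uck's theorem \cite{luck} the limit is an $L^2$-Betti number of $\Gamma$. For $n\geq3$ the group $\SL_n(\mathbb R)$ has no discrete series, so all $L^2$-Betti numbers of its lattices vanish \cite{borel,gaboriau}. Hence $M_i(\Gamma,K)$ is torsion. It is therefore filtered by finitely many cyclic torsion modules, so it is torsion along $K$.

\subsection*{Proof of second bullet}
Let $C_t$ be the free abelian group on the $(t+1)$-tuples of elements of the orbit $\Gamma v$. With the usual differential, $C_*$ is a resolution of $\Z$. Every orbit of tuples contains a tuple $\sigma=(v,w_1,\dots,w_t)$ that starts with $v$. Summing over such representatives, we get a spectral sequence of right $\Lambda_K$-modules
\begin{equation}
\label{ss}
E^1_{t,j}=\bigoplus_{\sigma}H_j(\Gamma_\sigma;\St(V)\otimes\Lambda_K)\implies M_{t+j}(\Gamma,K).
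\end{equation}
The stabilizer $\Gamma_\sigma$ is the pointwise stabilizer of the span $W$ of $\sigma$. If $t+j=i$, then $W$ satisfies (\ref{count}). In particular, it is a nonzero proper subspace.

Reeder's decomposition \cite[Proposition 1.1]{reeder} (see also \cite{aps}) says that the restriction of the Steinberg module to a parabolic subgroup is induced from the Steinberg module of a Levi factor. For the stabilizer of $W$ it reads
$$
\St(V)=\bigoplus_{V'}\St(W)\otimes\St(V'),
$$
where $V'$ runs over all complements of $W$ in $V$. The group $\Gamma_\sigma$ permutes the summands. The stabilizer of the summand indexed by $V'$ is $\Gamma'$, which acts trivially on the free abelian group $\St(W)$. By Shapiro's lemma, $H_j(\Gamma_\sigma;\St(V)\otimes\Lambda_K)$ is a direct sum of modules of the form
$$
H_j(\Gamma';\St(V')\otimes\Lambda_K).
$$
Since $\Gamma'<K'$ and $\Lambda_K$ is flat over $\Lambda_{K'}$, these are the modules (\ref{piece}).

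So (\ref{ss}) filters $M_i(\Gamma,K)$ by finitely many subquotients of direct sums of modules (\ref{piece}). The sums are infinite. But $M_i(\Gamma,K)$ is Noetherian, so each of these subquotients is finitely generated. Lifting its generators shows that it is a subquotient of a finite partial sum. Filtering that sum by its summands gives the filtration we want.

\subsection*{Proof of third bullet}
Let $r\geq1$, so that $i\leq n-4$. If one of the $r$ given elements is zero, we discard it and are done by induction. Replacing $V$ by $V^*$ exchanges vectors and covectors and does not change the group or its building. So we may assume that one of the elements is a nonzero vector $v$. Apply the second bullet to $v$, and look at one of the modules (\ref{piece}).

The other $r-1$ elements give vectors and covectors of $V'$: project each vector to $V'$ along $W$, and restrict each covector to $V'$. Let $H'<K'$ be their common stabilizer. Since $K'$ fixes $W$ pointwise and $v\in W$, the group $H'$ fixes all $r$ original elements. That is, $H'<H$. By (\ref{count}),
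$$
j+(r-1)\leq i+r-\dim W\leq\dim V'-3.
$$
So $M_j(\Gamma',K')$ is torsion along $H'$, by induction. The functor $-\otimes_{\Lambda_{K'}}\Lambda_K$ is exact and sends $\Lambda_{K'}/f\Lambda_{K'}$ to $\Lambda_K/f\Lambda_K$. Since $\Lambda_{H'}\subset\Lambda_H$, the module (\ref{piece}) is torsion along $H$. This property passes to subquotients and extensions, so $M_i(\Gamma,K)$ has it too. This proves Proposition \ref{along}.

\section{Equations for the characteristic variety (Proof of Proposition \ref{algebra})}
\label{variety}
The group $K=\exp(p^k\mathfrak{sl}_n(\Z_p))$ is uniform, and $K/K^p$ is identified with $\mathfrak k:=\mathfrak{sl}_n(\F_p)$. Filter $\F_p[[K]]$ by the powers of its maximal ideal. By Lazard's theorem \cite[Theorem 7.24]{ddms}, the associated graded ring is the polynomial ring $\Sym(\mathfrak k)$.

\subsection*{The characteristic variety}
A {\it lattice} in $M$ is a finitely generated $\Z_p[[K]]$-submodule $L$ with $L[1/p]=M$. Give $L/pL$ a good filtration and define
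$$
\Ch(M):=\operatorname{supp}\gr(L/pL)\subset\operatorname{Spec}\Sym(\mathfrak k).
$$
For $\F_p[[K]]$-modules, this support does not depend on the good filtration, and the support of an extension is the union of the supports \cite{zariskian}. The set $\Ch(M)$ does not depend on $L$ either.\footnote{Up to scaling, any two lattices are joined by a chain of pairs with $pL_1\subset L_2\subset L_1$. For such a pair, both reductions mod $p$ are built from $L_1/L_2$ and $L_2/pL_1$.} If $M'\subset M$ is a submodule, then $L\cap M'$ and the image of $L$ are lattices in $M'$ and $M/M'$, and their reductions form a short exact sequence with $L/pL$. Thus
\begin{equation}
\label{additive}
\Ch(M)=\Ch(M')\cup\Ch(M/M').
\end{equation}
We also have
\begin{equation}
\label{grade}
\codim M\geq\codim\Ch(M).
\end{equation}
Indeed, let $e<\codim\Ch(M)$. Then $\Ext^e_{\Sym(\mathfrak k)}(\gr(L/pL),\Sym(\mathfrak k))=0$, and the spectral sequence of a filtered resolution \cite{zariskian} gives $\Ext^e_{\F_p[[K]]}(L/pL,\F_p[[K]])=0$. Since $L$ has no $p$-torsion, the last group equals $\Ext^e_{\Z_p[[K]]}(L,\F_p[[K]])$. So multiplication by $p$ is surjective on the finitely generated module $\Ext^e_{\Z_p[[K]]}(L,\Z_p[[K]])$, which is therefore zero by Nakayama's lemma.

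\subsection*{One equation for each stabilizer}
Take vectors $v_1,\dots,v_a$ and covectors $\phi_1,\dots,\phi_b$ of $\F_p^n$, with $a+b\leq r$. Lift them to $\Z^n$, and let $H<K$ be the common stabilizer of the lifts. Then $H=\exp(p^k\mathcal H)$, where $\mathcal H\subset\mathfrak{sl}_n(\Z_p)$ is the Lie subalgebra annihilating the lifts. It is a direct summand as a $\Z_p$-module. So $H$ is uniform and $\mathfrak h:=H/H^p=\mathcal H/p\mathcal H$ injects into $\mathfrak k$. Every $x\in\mathfrak h$ satisfies
\begin{equation}
\label{kill}
xv_1=\dots=xv_a=0,\qquad\phi_1x=\dots=\phi_bx=0.
\end{equation}

Let $0\neq f\in\Lambda_H$. Scale $f$ so that it lies in $\Z_p[[H]]$ and is not divisible by $p$. The leading term of its reduction is a nonzero polynomial in $\Sym(\mathfrak h)\subset\Sym(\mathfrak k)$, and this polynomial vanishes on $\Ch(\Lambda_K/f\Lambda_K)$. Since $M$ is torsion along $H$, we can multiply finitely many such polynomials and use (\ref{additive}) to conclude that
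\begin{equation}
\label{equation}
\mbox{some nonzero element of }\Sym(\mathfrak h)\mbox{ vanishes on }\Ch(M).
\end{equation}

\subsection*{Passing to the conormal space}
Let $Z$ be an irreducible component of $\Ch(M)$ and $E$ its function field. Since $\F_p$ is perfect, the space of differentials $\Omega_{E/\F_p}$ has dimension $\dim Z$. It is spanned by the differentials of the elements of $\mathfrak k$. So
$$
S:=\ker(\mathfrak k\otimes E\to\Omega_{E/\F_p})
$$
is a space of $n\times n$ matrices over $E$ with $\dim_E S=\codim Z$.

By (\ref{equation}), the subfield $E'\subset E$ generated by $\mathfrak h$ has transcendence degree less than $\dim\mathfrak h$. So $\mathfrak h\otimes E'\to\Omega_{E'/\F_p}$ is not injective, and $S$ contains a nonzero element of $\mathfrak h\otimes E$. This element satisfies (\ref{kill}). In view of (\ref{grade}), Proposition \ref{algebra} now follows from a lemma in linear algebra.

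\begin{lemma}
\label{linear}
Let $E$ be a field of characteristic $p$ and $S$ a space of $n\times n$ matrices over $E$. Suppose that for all vectors $v_1,\dots,v_a$ and covectors $\phi_1,\dots,\phi_b$ with entries in $\F_p$ and $a+b\leq r$, some nonzero $x\in S$ satisfies (\ref{kill}). Then $\dim S\geq r+1$. If $p>n$, then $\dim S\geq\binom{r+2}2$.
\end{lemma}
\begin{proof}
A nonzero space of matrices does not kill every standard basis vector $e_t$. So we can lower its dimension by imposing one condition $xe_t=0$. If $\dim S\leq r$, then at most $r$ such conditions cut $S$ down to zero, contrary to the assumption.

Now let $p>n$. The assumption says that the linear map
$$
S\to(E^n)^{a+b},\qquad x\mapsto(xv_1,\dots,xv_a,\phi_1x,\dots,\phi_bx)
$$
is not injective, so its minors of size $\dim S$ vanish. View these minors as polynomials in the entries of the $v$'s and $\phi$'s. Each entry occurs, linearly, in only $n$ rows. So the minors have degree $\leq n<p$ in each variable. They vanish at all $\F_p$-points, hence they are zero polynomials. Therefore we may take $E$ algebraically closed and assume that the hypothesis holds for all vectors and covectors over $E$.

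The subspaces of dimension $\dim S$ with this stronger property form a nonempty closed subset of a Grassmannian. It is invariant under left and right multiplication by $\GL_n(E)$. By the Borel fixed point theorem,\footnote{This is the degeneration familiar from the theory of generic initial ideals.} we may assume that $S$ is invariant under left multiplication by upper triangular matrices and right multiplication by lower triangular matrices. Then $S$ is spanned by matrix units $e_{s,t}$, and with $e_{s,t}$ it contains every $e_{s',t'}$ with $s'\leq s$ and $t'\leq t$.

Apply the hypothesis to the first $a$ basis vectors and the first $b$ basis covectors. It shows that $S$ contains some $e_{s,t}$ with $s>b$ and $t>a$. So $e_{b+1,a+1}\in S$ for all $a,b\geq0$ with $a+b\leq r$. There are $\binom{r+2}2$ such pairs.
\end{proof}

\section{No homology in high degrees (Proof of Theorems \ref{vanishing} and \ref{codimension})}
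\label{high}
Replacing $\Gamma$ by $\Gamma(p^k)$ does not change the completed homology groups. The closure of $\Gamma$ is open in $\SL_n(\Z_p)$. So we may assume that $\Gamma$ is a dense subgroup of a principal congruence subgroup $K$ of level $p^k$, with $k\geq2$. Write $\Lambda=\Lambda_K$ and $M_i=M_i(\Gamma,K)$.

Let $C_*$ be a finite free resolution of $\Z$ over $\Z\Gamma$. Inverse limits of compact groups are exact, so
$$
\tH_j[1/p]=H_j(\Lambda\otimes_\Gamma C_*).
$$
The symmetric space has dimension $d+n-1$. So Poincar\'e duality and (\ref{duality}) give
$$
\tH^{BM}_{n-1+i}[1/p]\cong H^{d-i}(\Hom_\Gamma(C_*,\Lambda))\cong M_i.
$$
For $0\leq i\leq n-3$, Proposition \ref{along} shows that $M_i$ satisfies the hypothesis of Proposition \ref{algebra} with $r=n-3-i$. This proves Theorem \ref{codimension}.

The complexes $\Lambda\otimes_\Gamma C_*$ and $\Hom_\Gamma(C_*,\Lambda)$ are finite, free, and dual to each other over $\Lambda$. Hence there are universal coefficient spectral sequences
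\begin{align}
\label{first}
\Ext^e_\Lambda(M_i,\Lambda)&\implies\tH_{d-i-e}[1/p],\\
\label{second}
\Ext^e_\Lambda(\tH_t[1/p],\Lambda)&\implies\tH^{BM}_{d+n-1-t-e}[1/p].
\end{align}
A term of (\ref{first}) that contributes to a degree $j\geq d-n+3$ has $i+e\leq n-3$. Then $e<n-2-i\leq\codim M_i$, so the term is zero. This proves Theorem \ref{vanishing}.

\section{The boundary for $\SL_4$ (Proof of Corollary \ref{four})}
We keep the notation of section \ref{high}, with $n=4$ and $d=6$. Theorem \ref{vanishing} gives $\tH_j[1/p]=0$ for $j>4$. Theorem \ref{codimension} gives
\begin{equation}
\label{m}
\codim M_0\geq2,\qquad\codim M_1\geq1.
\end{equation}
Since $\tH^{BM}_j[1/p]=M_{j-3}$, these are the codimension bounds claimed for Borel-Moore homology. To get the two remaining assertions, we compare $\tH_j$ with $\tH^{BM}_j$.

\begin{lemma}
\label{parabolic}
Let $P$ be a proper rational parabolic subgroup of $\SL_4$. Then every module $H_j(\Gamma\cap P;\Lambda)$ has codimension at least $3$.
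\end{lemma}
\begin{proof}
Take a maximal parabolic subgroup containing $P$. Its unipotent radical is an abelian normal subgroup of $P$, of dimension $m\in\{3,4\}$. It meets $\Gamma$ in a group $A\cong\Z^m$ with closure $\bar A\cong\Z_p^m$. Let $G$ be the closure of $\Gamma\cap P$. The Koszul complex of $A$, together with flatness, shows two things. First, $H_*(A;\Lambda_G)$ is $\Lambda_{G/\bar A}$, concentrated in degree zero. Second, $\Ext^e_{\Lambda_G}(\Lambda_{G/\bar A},\Lambda_G)=0$ for $e<m$.

By the first, the finitely generated module $N=H_j(\Gamma\cap P;\Lambda_G)$ is a module over $\Lambda_{G/\bar A}$. Resolving it by free $\Lambda_{G/\bar A}$-modules and using the second, we get $\Ext^e_{\Lambda_G}(N,\Lambda_G)=0$ for $e<m$. By flatness, $H_j(\Gamma\cap P;\Lambda)=N\otimes_{\Lambda_G}\Lambda$ has codimension $\geq m$ as well.
\end{proof}

The chains on the Tits building form an exact sequence
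$$
0\to\St(\Q^4)\to B_2\to B_1\to B_0\to\Z\to0,
$$
where each $B_t$ is a finite sum of modules $\Z[\Gamma/(\Gamma\cap P)]$. By Lemma \ref{parabolic}, the resulting connecting map $\tH_j[1/p]\to M_{j-3}$ has kernel and cokernel of codimension $\geq3$. Together with (\ref{m}) this gives
\begin{equation}
\label{ordinary}
\codim\tH_j[1/p]\geq5-j
\end{equation}
for $j=2,3,4$. Inequality (\ref{ordinary}) also holds in the two lowest degrees.
\begin{itemize}
\item
The module $\tH_0[1/p]=\Q_p$ has codimension $\dim K=15$.
\item
By the congruence subgroup property \cite{bms}, for large $k$ the profinite completion of $\Gamma(p^k)$ is the product of its closure in $\SL_4(\Z_p)$ and a fixed open subgroup of $\prod_{\ell\neq p}\SL_4(\Z_\ell)$. The abelianizations of the first factors have inverse limit zero, and the abelianization of the second factor is finite. So $\tH_1[1/p]=0$.
\end{itemize}
Finally, a term of (\ref{second}) that contributes to a degree $j\geq5$ has $t+e\leq4$, so it is zero by (\ref{ordinary}). Thus $\tH^{BM}_j[1/p]=0$ for $j>4$, which completes the proof of Corollary \ref{four}.

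\section{Number fields (Proof of Theorem \ref{fields})}
Let $V$ be an $F$-vector space, and take spans, complements, covectors and buildings over $F$. Duality (\ref{duality}) and Reeder's decomposition\footnote{It follows over any field from the Solomon-Tits basis of the Steinberg module.} still hold, with $d$ the virtual cohomological dimension. The argument changes in three places.
\begin{itemize}
\item
The group $\SL_n(F\otimes\mathbb R)$ has no discrete series when $n\geq m_F$, so the first bullet of section \ref{tuples} holds for these $n$. The same induction then proves Proposition \ref{along} for $i+r\leq n-m_F$.
\item
In section \ref{variety}, take $K=\exp(p^k\mathfrak{sl}_n(\mathcal O\otimes\Z_p))$. Then $\mathfrak k=\mathfrak{sl}_n(\mathcal O/p)$, and $S$ is an $E$-vector space of matrices over $(\mathcal O/p)\otimes E$. It is still true that a nonzero matrix does not kill every standard basis vector. So the bound $\codim M\geq r+1$ holds with the same proof.
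\item
Consequently $\codim M_i\geq n-m_F+1-i$, and the spectral sequence (\ref{first}) gives $\tH_j[1/p]=0$ for $j\geq d-n+m_F$.
\end{itemize}

\section{Torsion, and the next degree}
\label{remaining}
In the proofs of Theorems \ref{vanishing} and \ref{codimension}, we needed to invert $p$ only for the first bullet of section \ref{tuples}, where L\"uck's theorem requires characteristic zero. The other steps work over $\F_p[[K]]$. Suppose that the mod $p$ Betti numbers grow sublinearly in the $p$-congruence towers of all arithmetic subgroups of $\SL_m(\Q)$, for $3\leq m\leq n$. Then the same argument, followed by Nakayama's lemma, gives Theorem \ref{vanishing} without inverting $p$. We do not know whether this hypothesis holds.

For $\SL_5$ we have $q_0=6$, and Theorem \ref{vanishing} leaves only the degree $j=7$. When $p>5$, Theorem \ref{codimension} gives $\codim M_0\geq6$ and $\codim M_1\geq3$, while $M_3$ is torsion. So the only term of (\ref{first}) that can contribute to $\tH_7[1/p]$ is $\Ext^1_\Lambda(M_2,\Lambda)$, and a positive answer to the following question would kill it.
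\begin{question}
For finite index subgroups of $\SL_5(\Z)$, does $\tH_6^{BM}[1/p]$ have codimension at least two?
\end{question}

\begin{thebibliography}{99}
\bibitem{abfg} M.~Ab\'ert, N.~Bergeron, M.~Fraczyk and D.~Gaboriau, {\it On homology torsion growth}, arXiv:2106.13051.
\bibitem{ardakovbrown} K.~Ardakov and K.~A.~Brown, {\it Ring-theoretic properties of Iwasawa algebras: a survey}, Doc. Math., Extra Vol. (2006), 7--33.
\bibitem{aps} A.~Ash, A.~Putman and S.~Sam, {\it Homological vanishing for the Steinberg representation}, Compos. Math. 154 (2018), 1111--1130.
\bibitem{bms} H.~Bass, J.~Milnor and J.-P.~Serre, {\it Solution of the congruence subgroup problem for $\SL_n$ ($n\geq3$) and $\mathrm{Sp}_{2n}$ ($n\geq2$)}, Publ. Math. IH\'ES 33 (1967), 59--137.
\bibitem{blls} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, {\it On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014), 311--329.
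\bibitem{borel} A.~Borel, {\it The $L^2$-cohomology of negatively curved Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 95--105.
\bibitem{borelserre} A.~Borel and J.-P.~Serre, {\it Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.
\bibitem{bounds} F.~Calegari and M.~Emerton, {\it Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms}, Ann. of Math. 170 (2009), 1437--1446.
\bibitem{survey} F.~Calegari and M.~Emerton, {\it Completed cohomology---a survey}, in: Non-abelian fundamental groups and Iwasawa theory, London Math. Soc. Lecture Note Ser. 393 (2012), 239--257.
\bibitem{stability} F.~Calegari and M.~Emerton, {\it Homological stability for completed homology}, Math. Ann. 364 (2016), 1025--1041.
\bibitem{cfp} T.~Church, B.~Farb and A.~Putman, {\it A stability conjecture for the unstable cohomology of $\SL_n\Z$, mapping class groups, and $\mathrm{Aut}(F_n)$}, Contemp. Math. 620 (2014), 55--70.
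\bibitem{deng} T.~Deng, {\it Vanishing near the virtual cohomological dimension of $\SL_n(\Z)$}, arXiv:2610.39960.
\bibitem{ddms} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, {\it Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem{gaboriau} D.~Gaboriau, {\it Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. IH\'ES 95 (2002), 93--150.
\bibitem{hj} D.~Hansen and C.~Johansson, {\it Perfectoid Shimura varieties and the Calegari-Emerton conjectures}, J. Lond. Math. Soc. 108 (2023).
\bibitem{hill} R.~Hill, {\it On Emerton's $p$-adic Banach spaces}, Int. Math. Res. Not. (2010).
\bibitem{leeszczarba} R.~Lee and R.~H.~Szczarba, {\it On the homology and cohomology of congruence subgroups}, Invent. Math. 33 (1976), 15--53.
\bibitem{zariskian} H.~Li and F.~van Oystaeyen, {\it Zariskian filtrations}, Kluwer, 1996.
\bibitem{luck} W.~L\"uck, {\it Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.
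\bibitem{reeder} M.~Reeder, {\it The Steinberg module and the cohomology of arithmetic groups}, J. Algebra 141 (1991), 287--315.
\bibitem{camargo} J.~E.~Rodr\'iguez Camargo, {\it Locally analytic completed cohomology}, arXiv:2209.01057.
\bibitem{scholze} P.~Scholze, {\it On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015), 945--1066.
\bibitem{venjakob} O.~Venjakob, {\it On the structure theory of the Iwasawa algebra of a $p$-adic Lie group}, J. Eur. Math. Soc. 4 (2002), 271--311.
\end{thebibliography}
\end{document}
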